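# Partial Identification of Group Gaps and Treatment Effects with Interval-Censored Controls

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparing two groups within bins of education or income does not hold rank constant, because the groups also sort within bins. I determine exactly how much of an observed gap this sorting can produce when mean outcomes and group shares are monotone in the latent rank. First, I derive the sharp identified set for rank-adjusted gaps, including average treatment effects, for any bounded outcome and any number of binned controls. With one control, the bounds can be computed to any relative accuracy in time linear in the number of bins. With many controls, exact computation is NP-hard, but an explicit formula is within a constant factor. Second, I find all testable implications of the hypothesis that sorting on one control explains an association entirely. For binary variables, they reduce to sign conditions and one bound on the norm of a tridiagonal matrix. Third, I show that with $K$ bins the identified interval has width of order $K^{-2}$ at smooth distributions, although the model imposes no smoothness, and I find the exact constant. Either monotonicity assumption alone leaves a width of at least order $K^{-1}$. I also give closed-form sharp bounds on subgroup outcomes below a fixed population percentile.

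## 1 Introduction

Empirical work routinely controls for a variable that is recorded only in intervals. Asher, Novosad and Rafkin (2018, hereafter ANR) bound a monotone conditional expectation function (CEF) when such a variable has a known distribution. They leave richer models open, and note that bounds for separate racial groups would require assumptions about where each group sits within a bin.

The obstacle is that ranks are uniform in the population but not within a group. Both the CEFs and the weights they receive in the data are then unknown, so the data restrict products of unknown functions. This paper solves that problem for two groups. Beyond overlap, I add one assumption to those of ANR: the share of one group is monotone in rank.

First, I characterize the sharp identified set for gaps between the groups at equal rank. When rank is the only confounder, these gaps are treatment effects. Two latent types per bin turn out to reproduce everything that matters, which reduces the problem to finitely many values at the bin boundaries. The characterization extends to several controls whose joint distribution is unknown.

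Second, I give necessary and sufficient conditions for within-bin sorting to explain an association completely. The conditions link all bins together. They can reject the explanation even when it is tenable for every single bin and every pair of adjacent bins.

Third, I show that the two monotonicity assumptions multiply. The possible bias in a bin is a product of a step in the outcome and a step in the group share. The bounds therefore shrink with the square of the bin width.

The closest earlier work gives the direction of the bias. Ogburn and VanderWeele (2013) show that, under monotonicity, adjusting for a coarsened confounder moves an estimate toward the truth without overshooting. Liu (2026) signs the bias under monotone selection. That paper also derives sharp bounds under a different restriction, which places a counterfactual mean between the observed means of nearby bins. Those bounds have the size of the steps in the outcome alone. To my knowledge, the sharp limit on the size of the bias under the two monotonicity assumptions has not been found before.

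Cochran (1968), Iacus, King and Porro (2011) and Ou and Nabi (2026) study the size of coarsening bias under parametric or smoothness assumptions. Manski and Tamer (2002) introduced monotone bounds for interval regressors. Fankhauser and Peled (2026) characterize identified sets in general conditional moment models with interval covariates, through infinitely many support function inequalities. The conditions here exploit monotonicity and are explicit.

The proofs borrow several ideas. Trimming bounds are due to Horowitz and Manski (1995) and Lee (2009), and the quantile-loss form below is familiar from sensitivity analysis (Dorn and Guo 2023). Binary confounders are known to be least favorable in other sensitivity models (Wang and Krieger 2006). The one-bin covariance bound is of the type of Grüss (1935). The link between chain sequences and positive tridiagonal matrices is classical (Wall 1948; Chihara 1978).

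<u>Application 1: Subgroups at Constant Ranks</u>

Studies of mortality and mobility seek the mean outcome of a racial or caste group below a fixed population percentile. Novosad, Rafkin and Asher (2022) and Asher, Novosad and Rafkin (2024) estimate such quantities using additional assumptions on how groups are spread within bins. I give sharp bounds that require only monotone sorting.

<u>Application 2: Associations That Survive a Binned Control</u>

Grandparents' education may predict a child's outcome within bins of parental education simply because it reveals the parent's position in the bin. Sun et al. (2024) test conditional independence with discretized data under Gaussian assumptions. I give the complete nonparametric restrictions under monotonicity, provided that one of the two variables is binary.

Section 2 derives the bounds and Section 3 studies their width. Sections 4 and 5 develop the applications, both of which are theoretical. Section 6 concludes, and the Appendix contains all proofs.

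## 2 Bounds on Gaps with an Interval-Censored Control

### 2.1 Nonparametric Identification

Let the latent rank $x$ be uniform on $[0,1]$. Cutoffs $0=x_0<\dots<x_K=1$ define bins $k=1,\dots,K$ of width $w_k$. We observe the joint distribution of the bin, a group indicator $d\in\{0,1\}$ and an outcome $y\in[0,1]$.

A *model* consists of the share $e(x)=P(d=1\mid x)$ and the distributions $F_g(\cdot\mid x)$ of $y$ given $x$ and $d=g$. Their means are $Y_g(x)$. I assume:

$$Y_0\text{ and }Y_1\text{ are weakly increasing.}\tag{Assumption M}$$

$$e\text{ is weakly increasing, with }\underline e\le e\le\overline e.\tag{Assumption S}$$

The overlap constants $0<\underline e<\overline e<1$ are known. Assumption M is the assumption of ANR, applied to each group. Assumption S says that the groups' rank distributions are ordered by likelihood ratio. Decreasing relationships are handled by relabeling the groups or replacing $y$ with $1-y$.

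Write $s_1(a)=a$ and $s_0(a)=1-a$. Let $p_k=P(d=1\mid k)$ and $s_{gk}=s_g(p_k)$. Let $F_{gk}$ be the observed distribution of $y$ for group $g$ in bin $k$, with mean $r_{gk}$. Set
$$p_0=\underline e,\qquad p_{K+1}=\overline e,\qquad r_{g0}=0,\qquad r_{g,K+1}=1.$$
For $j=0,\dots,K$, define the steps $\Delta p_j=p_{j+1}-p_j$ and $\Delta r_{gj}=r_{g,j+1}-r_{gj}$. The data are consistent with M and S exactly when all steps are nonnegative, which I assume.

The observed mean $r_{gk}$ differs from the average $\overline Y_{gk}$ of $Y_g$ over the bin. Define the biases $\delta_{1k}=r_{1k}-\overline Y_{1k}$ and $\delta_{0k}=\overline Y_{0k}-r_{0k}$. Then
$$\delta_{gk}=\frac{\operatorname{Cov}(Y_g(x),e(x)\mid k)}{s_{gk}}.$$

The two leading parameters are the average gap and the average gap for group 1:
$$\tau=E[Y_1(x)-Y_0(x)]=\sum_kw_k(r_{1k}-r_{0k})-\sum_kw_k(\delta_{0k}+\delta_{1k}),$$
$$\tau_T=E[Y_1(x)-Y_0(x)\mid d=1]=\frac{\sum_kw_kp_k(r_{1k}-r_{0k})-\sum_kw_k\delta_{0k}}{\sum_kw_kp_k}.$$
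If $d$ is unconfounded given $x$, these are the average treatment effect and the effect on the treated. Each has the form
$$\tau^s-\sum_{g,k}\omega_{gk}\delta_{gk},\tag{2.1}$$
where $\tau^s$ is the usual stratified estimand and the weights $\omega_{gk}\ge0$ are observed. Uniformity of $x$ is only a normalization for these parameters.

The first result removes the infinite-dimensional part of the problem.

**Proposition 1.** *For every model satisfying M and S, there is another model satisfying M and S that*

1. *generates the same data;*
2. *has the same average of $F_g(\cdot\mid x)$ over every bin, for both groups; and*
3. *is constant on each of at most two subintervals of every bin.*

The idea is to treat a person with share $e(x)$ as a lottery between two types, whose shares are the values of $e$ at the ends of the bin. The lottery leaves the data and the bin averages unchanged.

It remains to determine how far apart the two types can be. Suppose that in bin $k$ the share lies in $[a,b]\ni p_k$ and $Y_g$ lies in $[\alpha,\beta]\ni r_{gk}$. Define
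$$U=\frac{p_k-a}{s_g(a)},\qquad V=\frac{b-p_k}{s_g(b)},\qquad T=\min_{q\in[0,1]}\int\big[V(y-q)^++U(q-y)^+\big]\,dF_{gk},$$
$$G_{gk}(a,b,\alpha,\beta)=\min\{U(\beta-r_{gk}),\ V(r_{gk}-\alpha),\ T\}.\tag{2.2}$$
A choice of *knots* is a choice of
$$a_j\in[p_j,p_{j+1}],\qquad\gamma_{gj}\in[r_{gj},r_{g,j+1}],\qquad j=0,\dots,K,\quad g=0,1.$$
These are candidate values of $e$ and $Y_g$ at the cutoffs.

**Proposition 2.** *Under M and S, an array $\delta$ is in the identified set if and only if there are knots such that*
$$0\le\delta_{gk}\le G_{gk}(a_{k-1},a_k,\gamma_{g,k-1},\gamma_{gk})\quad\text{for all }g,k.$$
*The sharp identified set for (2.1) is therefore $[\tau^s-B,\ \tau^s]$, where*
$$B=\max_{\text{knots}}\ \sum_{g,k}\omega_{gk}\,G_{gk}(a_{k-1},a_k,\gamma_{g,k-1},\gamma_{gk}).\tag{2.3}$$
*If $y$ is binary, or if only the means $r_{gk}$ of the outcome distributions are observed, the same holds with $T$ deleted from (2.2).*

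I call the last situation the *means case*. It is the information that ANR use.

Each interior knot serves two bins. Moving it up makes room for bias in the bin below and removes room in the bin above. Adjacent bins therefore compete for the same step.

For one group, the knots can be eliminated. For $z\in\mathbb R_+^K$, let $J(z)$ be the symmetric matrix indexed by $0,\dots,K$ with $\sqrt{z_k}$ in positions $(k-1,k)$ and $(k,k-1)$, and zeros elsewhere. For $A,A'\in\mathbb R_+^{K+1}$, let
$$\mathcal M(A,A',z)=\begin{pmatrix}\operatorname{diag}A&J(z)\\J(z)&\operatorname{diag}A'\end{pmatrix}.$$
When $A$ and $A'$ are strictly positive, $\mathcal M$ is positive semidefinite exactly when the operator norm
$$\rho=\big\|(\operatorname{diag}A)^{-1/2}J(z)(\operatorname{diag}A')^{-1/2}\big\|\tag{2.4}$$
is at most one. Finally, let $\psi_0(a)=1/(1-a)$, $\psi_1(a)=-1/a$ and $\Delta\psi_{gj}=\psi_g(p_{j+1})-\psi_g(p_j)$.

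**Proposition 3.** *In the means case, the sharp identified set for $(\delta_{g1},\dots,\delta_{gK})$ consists of the nonnegative vectors for which*
$$\mathcal M\big(\Delta r_g,\ \Delta\psi_g,\ (\delta_{gk}/s_{gk})_k\big)\succeq0.$$

### 2.2 Numerical Calculation of the Bounds

The objective in (2.3) is not concave, but each term involves only two consecutive cutoffs. This permits a global solution with an error certificate.

Set the outer knots to $a_0=\underline e$, $a_K=\overline e$, $\gamma_{g0}=0$ and $\gamma_{gK}=1$. Restrict each interior knot to $N+1$ equally spaced points of its interval, including the endpoints. Let $B_N$ be the resulting maximum, and let $\eta=\min\{p_1,1-p_K\}$.

**Proposition 4.** *Dynamic programming computes $B_N$ with $O(KN^6)$ evaluations of $G$, or $O(KN^4)$ evaluations for $\tau_T$. For $N>2+1/\eta$,*
$$B_N\le B\le\frac{B_N}{1-(2+1/\eta)/N}.$$

### 2.3 Several Controls

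Now let $x\in[0,1]^m$ with $m\ge2$. Each coordinate is a uniform rank observed in bins, and the joint distribution of $x$ is unknown. Assumptions M and S hold in each coordinate.

The index $k=(k_1,\dots,k_m)$ now runs over cells of mass $w_k>0$, and $\overline Y_{gk}=E[Y_g(x)\mid k]$. Write $k\prec l$ if $k_i<l_i$ for every $i$. I assume that the data are consistent with the model.

Biases can now be negative. With $U$ and $V$ as before, define
$$G^-_{gk}=\min\Big\{U(r_{gk}-\alpha),\ V(\beta-r_{gk}),\ \min_{q\in[0,1]}\int\big[U(y-q)^++V(q-y)^+\big]dF_{gk}\Big\}.$$
Let $G^*_{gk}$ be the value of $G_{gk}$ at
$$a=\max_{l\prec k}p_l,\qquad b=\min_{l\succ k}p_l,\qquad\alpha=\max_{l\prec k}r_{gl},\qquad\beta=\min_{l\succ k}r_{gl}.$$
An empty maximum or minimum is replaced by $\underline e$, $\overline e$, $0$ or $1$, respectively.

**Proposition 5.**

*(a) An array $\delta$ is in the identified set if and only if there are intervals*
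$$p_k\in[a_k,b_k]\subseteq[\underline e,\overline e],\qquad r_{gk}\in[\alpha_{gk},\beta_{gk}]\subseteq[0,1]$$
*such that $b_k\le a_l$ and $\beta_{gk}\le\alpha_{gl}$ whenever $k\prec l$, and such that $-G^-_{gk}\le\delta_{gk}\le G_{gk}$ at these intervals.*

*The sharp identified set for (2.1) is $[\tau^s-B,\ \tau^s+B^-]$. Here $B$ and $B^-$ are the maxima of $\sum\omega_{gk}G_{gk}$ and $\sum\omega_{gk}G^-_{gk}$ over such intervals.*

*(b) The explicit bound $B^*=\sum\omega_{gk}G^*_{gk}$ satisfies $B\le B^*\le4B$ for $\tau_T$, and $B\le B^*\le8B$ for $\tau$. The same holds for $B^-$, with $G^-$ in place of $G$.*

*(c) When $m$ is part of the input and the cells are listed explicitly, computing $B$ for $\tau_T$ is NP-hard, even for binary $y$.*

With several controls, the stratified estimand need not be an endpoint of the identified set. The controls may be negatively related inside a cell, with one driving the outcome and another driving group membership.

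## 3 The Width of the Bounds

This section considers $\tau$, with $K$ equal bins per control and a fixed true model. Smoothness conditions describe the process that generates the data. They are not imposed when computing the identified set. Parts (a) to (d) concern one control.

**Proposition 6.**

*(a) If $e$ is Lipschitz, or if $Y_0$ and $Y_1$ are Lipschitz, then $B=O(K^{-2})$.*

*(b) In the means case, suppose that $e$, $Y_0$ and $Y_1$ are continuously differentiable on $[0,1]$. Then*
$$K^2(\tau^s-\tau)\to\frac I{12},\qquad K^2B\to\frac I2+\kappa,\qquad I=\int_0^1e'\Big(\frac{Y_0'}{1-e}+\frac{Y_1'}e\Big)dx.$$
*The contribution of the two outer bins is*
$$\begin{aligned}\kappa={}&\sum_g\min\Big\{\frac{(e(0)-\underline e)Y_g'(0)}{s_g(\underline e)},\ \frac{e'(0)Y_g(0)}{s_g(e(0))}\Big\}\\&+\sum_g\min\Big\{\frac{(\overline e-e(1))Y_g'(1)}{s_g(\overline e)},\ \frac{e'(1)(1-Y_g(1))}{s_g(e(1))}\Big\}.\end{aligned}$$

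*(c) In (b), suppose also that $\underline e<e<\overline e$ and $0<Y_1<1$ on $[0,1]$, and that neither $e$ nor $Y_1$ is constant. If monotonicity is dropped from either M or S, the identified set has width at least a positive constant times $K^{-1}$ for large $K$.*

*(d) In the means case, let $\hat B$ be computed from weakly increasing arrays $\hat p_k\in[\underline e,\overline e]$ and $\hat r_{gk}\in[0,1]$ that are within $\varepsilon$ of the true arrays. Then*
$$|\hat B-B|\le C(\varepsilon/K+\varepsilon^2),$$
*where $C$ depends only on $\underline e$ and $\overline e$.*

*(e) With a fixed number $m\ge2$ of controls, suppose that $x$ has a bounded positive density and that $e$, $Y_0$ and $Y_1$ are Lipschitz. Then $B+B^-=O(K^{-2})$.*

Part (b) is a nonparametric counterpart to Cochran's (1968) calculations. Apart from the outer bins, the largest bias that the data allow is asymptotically six times the actual bias. For example, let $e=Y_0=Y_1=1/4+x/2$, with $\underline e=1/4$ and $\overline e=3/4$. The raw gap is $1/12$, all of it spurious, and $B\sim(\ln3)/(2K^2)$.

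Part (d) limits the sampling error of the nonsmooth optimization. Take $n$ independent observations with $K\to\infty$ and $K\log K=o(\sqrt n)$. Hoeffding's inequality and a union bound give
$$\varepsilon=O_p\big(\sqrt{K\log K/n}\big)$$
for the sample shares and means. Truncating them and taking running maxima makes them admissible without increasing $\varepsilon$. Hence $\hat B-B=o_p(n^{-1/2})$. To first order, both endpoints have the same sampling error as the stratified estimator.

## 4 Application: Subgroup Outcomes at Constant Ranks

Return to one control, and let
$$\mu_g=E(y\mid x\le x^*,\ d=g).$$
With $x^*=1/2$ and $y$ a child's rank, this is the upward interval mobility of ANR for group $g$. If $x^*$ is a cutoff, $\mu_g$ is observed. Otherwise, let $x^*$ lie inside bin $k$ and set $t=(x^*-x_{k-1})/w_k$.

Let $\Lambda_g(\theta)$ be the mean of the lowest fraction $\theta$ of $F_{gk}$. Define
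$$\underline a=\max\Big\{p_{k-1},\ p_{k+1}-\frac{\Delta p_k}t\Big\},\qquad\theta_g(a)=\frac{t\,s_g(a)}{s_{gk}},$$
$$\ell_g(\theta)=\max\Big\{r_{g,k-1},\ r_{g,k+1}-\frac{\Delta r_{gk}}\theta,\ \Lambda_g(\theta)\Big\},$$
$$Q_g(\theta,\ell)=\frac{\sum_{j<k}w_js_{gj}r_{gj}+\theta w_ks_{gk}\ell}{\sum_{j<k}w_js_{gj}+\theta w_ks_{gk}}.$$
Write $\underline\mu_g(\theta)=Q_g(\theta,\ell_g(\theta))$ and $\overline\mu_g(\theta)=Q_g(\theta,r_{gk})$.

**Proposition 7.** *Under M and S, the sharp identified set for $(\mu_0,\mu_1)$ is*
$$\bigcup_{a\in[\underline a,\,p_k]}\ \prod_{g=0,1}\big[\underline\mu_g(\theta_g(a)),\ \overline\mu_g(\theta_g(a))\big].$$
*In particular, the following bounds are sharp:*
$$\underline\mu_0(t)\le\mu_0\le\overline\mu_0(\theta_0(\underline a)),\qquad\underline\mu_1(\theta_1(\underline a))\le\mu_1\le\overline\mu_1(t).$$

Treating each group as uniform within the bin amounts to setting $a=p_k$. That practice gives the correct lower bound for the lower-ranked group and the correct upper bound for the higher-ranked group. It can make the other two bounds too tight.

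## 5 Application: Can Within-Bin Rank Explain an Association?

In this section, $\underline e=0$ and $\overline e=1$ are allowed, and $y$ may be any random vector. Fix a class $\Phi$ of bounded measurable functions.

Say that *rank explains the association* if the data are generated by a model satisfying S in which $y$ and $d$ are independent given $x$, and $E[\varphi(y)\mid x]$ is weakly increasing for every $\varphi\in\Phi$. For $y\in[0,1]$, taking $\Phi$ to contain only the identity gives mean monotonicity. Taking all bounded increasing functions gives stochastic monotonicity.

Let $R_k(\varphi)=E[\varphi(y)\mid k]$ and $C_k(\varphi)=\operatorname{Cov}(\varphi(y),d\mid k)$, and use the convention $0/0=0$.

**Proposition 8.**

*(a) Rank explains the association if and only if there are $a_0,\dots,a_K\in[\underline e,\overline e]$ such that, in every bin,*
$$a_{k-1}\le P(d=1\mid y,k)\le a_k\quad\text{almost surely},\tag{5.1}$$
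*and, for every $\varphi\in\Phi$, all $C_k(\varphi)$ are nonnegative and*
$$\frac{C_k(\varphi)}{p_k-a_{k-1}}+\frac{C_{k+1}(\varphi)}{a_{k+1}-p_{k+1}}\le R_{k+1}(\varphi)-R_k(\varphi),\qquad1\le k<K.\tag{5.2}$$
*One pass through the bins decides this. Set $a_0=\underline e$, and choose each later $a_k$ as small as its lower bounds in (5.1) and (5.2) permit.*

*(b) Let $y$ and $d$ both take values in $[0,1]$. Write*
$$r_k=E(y\mid k),\qquad p_k=E(d\mid k),\qquad c_k=\operatorname{Cov}(y,d\mid k),$$
*with $r_0=p_0=0$ and $r_{K+1}=p_{K+1}=1$. These moments arise from some distribution with monotone increasing $E(y\mid x)$ and $E(d\mid x)$ and with $\operatorname{Cov}(y,d\mid x)=0$ if and only if*
$$\Delta r\ge0,\qquad\Delta p\ge0,\qquad c\ge0,\qquad\mathcal M(\Delta r,\Delta p,c)\succeq0.$$
*For binary $y$ and $d$, these are all the testable implications of monotone conditional independence.*

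The roles of the two variables in part (a) can be exchanged. It therefore also covers a binary outcome, such as death, with a continuous or ordinal regressor.

The norm (2.4) has a direct interpretation. If $\rho>1$, the within-bin covariances would have to be scaled down by the factor $1/\rho^2$ before rank could explain them. No sensitivity parameter has to be chosen.

If the steps and covariances are constant across bins, the condition becomes
$$0\le c\le\frac{\Delta r\,\Delta p}{4\cos^2(\pi/(K+2))}.$$
With many bins, sorting can thus generate a common covariance of only about one quarter of the product of the steps.

For example, take four bins with $r=p=(0.2,0.4,0.6,0.8)$ and $c_k=0.02$. Sorting could produce this covariance in any one bin, or in any two adjacent bins. But $\rho^2=3/2$, so it cannot produce it in all four.

## 6 Conclusion

Controlling for a binned variable leaves a bias that the data themselves can bound. When outcomes and group shares are monotone, the steps between bins determine exactly which within-bin biases are possible. For smooth distributions, the resulting uncertainty is of second order in the bin width. The same structure gives a complete test of whether sorting explains an association, and sharp bounds for subgroups at constant ranks.

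Three questions remain open. I do not characterize the full distribution under conditional independence when neither variable is binary. The bounds in Section 2.3 remain valid when the joint distribution of the controls is known, but need not be sharp. And the hardness result leaves open the case of a fixed number of controls.

## Appendix: Proofs

### Proof of Proposition 1

Fix bin $k$, and let $E$ denote the average over $x$ in that bin. Put $a=e(x_{k-1})$, $b=e(x_k)$ and $p=p_k$.

If $p\in\{a,b\}$, then $e=p$ almost everywhere in the bin. Use one piece, with share $p$ and distributions $E[F_g(\cdot\mid x)]$.

Otherwise, define
$$\lambda(x)=\frac{e(x)-a}{b-a},\qquad t=1-E\lambda=\frac{b-p}{b-a},$$
$$L_g=\frac{E[(1-\lambda)F_g(\cdot\mid x)]}t,\qquad H_g=\frac{E[\lambda F_g(\cdot\mid x)]}{1-t}.$$
Assign $(a,L_0,L_1)$ to the lowest fraction $t$ of the bin, and $(b,H_0,H_1)$ to the rest. Since $s_g(e)=(1-\lambda)s_g(a)+\lambda s_g(b)$,
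$$E[F_g]=tL_g+(1-t)H_g,$$
$$E[s_g(e)F_g]=t\,s_g(a)L_g+(1-t)s_g(b)H_g.$$
The first identity preserves the bin averages, and the second preserves the data.

The means $\ell_g$ and $h_g$ of $L_g$ and $H_g$ are weighted averages of $Y_g$ over the bin. They therefore lie in $[Y_g(x_{k-1}),Y_g(x_k)]$. Moreover,
$$h_g-\ell_g=\frac{\operatorname{Cov}(Y_g,\lambda)}{t(1-t)}\ge0,$$
because two weakly increasing functions of $x$ have nonnegative covariance. Thus M and S hold within and across bins.

The same argument preserves monotonicity of $\int\varphi\,dF_g(\cdot\mid x)$ for any bounded $\varphi$. It also preserves the restriction $F_0=F_1$. ∎

### Proof of Proposition 2

*Part 1: The bias in a bin with two types.* Fix $g$ and $k$, and drop these subscripts. Write $F=F_{gk}$. Suppose $a<p<b$, and let $t=(b-p)/(b-a)$.

The fraction of group $g$ that belongs to the low type is $\theta=t\,s(a)/s(p)$. Also $1-\theta=(1-t)s(b)/s(p)$. The types $L,H$ match the data exactly when
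$$F=\theta L+(1-\theta)H.$$
Direct substitution gives
$$\theta U=(1-\theta)V=\frac{t(1-t)(b-a)}{s(p)}.$$
The covariance of $Y_g$ and $e$ is $t(1-t)(b-a)(h-\ell)$, so $\delta=\theta U(h-\ell)$. Since $h-r=\theta(h-\ell)$ and $r-\ell=(1-\theta)(h-\ell)$,
$$\delta=U(h-r)=V(r-\ell).\tag{A.1}$$

*Part 2: The attainable biases.* For any $q$,
$$\delta=(1-\theta)V(h-q)+\theta U(q-\ell)\le\int\big[V(y-q)^++U(q-y)^+\big]dF.$$
The inequality uses $(1-\theta)H\le F$ and $\theta L\le F$ as measures.

Equality holds when $L$ is the lowest fraction $\theta$ of $F$, $H$ is the remainder, and $q$ is a $\theta$-quantile. An atom is split if necessary. Mixing this pair with $(F,F)$ attains every $\delta\in[0,T]$.

By (A.1), the requirement $\alpha\le\ell\le h\le\beta$ is equivalent to
$$0\le\delta\le\min\{U(\beta-r),\ V(r-\alpha)\}.$$
The attainable set is therefore exactly $[0,G]$. Given $a$ and $b$, the two groups' outcome distributions can be chosen separately. If $p\in\{a,b\}$, then $\delta=G=0$, which one type attains.

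*Part 3: Joining the bins.* Given a model, put $a_j=e(x_j)$ and $\gamma_{gj}=Y_g(x_j)$. These are knots, because $p_k$ and $r_{gk}$ are weighted averages over bin $k$. The construction in Proposition 1 and Part 2 give the stated inequalities.

Conversely, given knots and $\delta$, use Part 2 in each bin. The shared knots ensure monotonicity across bins.

The maximum in (2.3) is attained, since $G$ is continuous and the set of knots is compact. Scaling $\delta$ toward zero attains all intermediate values.

For binary $y$, we have $T=\min\{Vr,U(1-r)\}$, which is redundant in (2.2). If only means are observed, the bounds without $T$ remain necessary, and binary outcomes with those means attain them. ∎

### Proof of Proposition 3

The following is a form of the classical chain sequence criterion.

**Lemma.** *For nonnegative $A,A',z$, we have $\mathcal M(A,A',z)\succeq0$ if and only if there are $u_k^\pm,v_k^\pm\ge0$, for $k=1,\dots,K$, with*
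$$u_j^++u_{j+1}^-\le A_j,\qquad v_j^++v_{j+1}^-\le A'_j,\qquad z_k\le\min\{u_k^+v_k^-,\ u_k^-v_k^+\}.\tag{A.2}$$
*Here $0\le j\le K$, and terms with index $0$ or $K+1$ are zero.*

*Proof.* Under (A.2), the quadratic form of $\mathcal M$ at $(\xi,\zeta)$ is at least
$$\sum_k\big(u_k^+\xi_k^2+2\sqrt{z_k}\,\xi_k\zeta_{k-1}+v_k^-\zeta_{k-1}^2\big)+\sum_k\big(u_k^-\xi_{k-1}^2+2\sqrt{z_k}\,\xi_{k-1}\zeta_k+v_k^+\zeta_k^2\big).$$
Each bracket is nonnegative.

Conversely, suppose $\mathcal M\succeq0$. It splits into two tridiagonal blocks, on the coordinates $(\xi_0,\zeta_1,\xi_2,\dots)$ and $(\zeta_0,\xi_1,\zeta_2,\dots)$. Each has off-diagonal entries $\sqrt{z_1},\dots,\sqrt{z_K}$.

Consider one block, with diagonal $D_0,\dots,D_K$. We must divide each diagonal entry between its adjacent edges so that the two amounts given to edge $k$ have product at least $z_k$.

If $z_1=0$, give nothing to edge 1 and delete the first row and column. If $z_1>0$, then $D_0>0$. Give edge 1 all of $D_0$, and the amount $z_1/D_0$ from $D_1$. The Schur complement is again tridiagonal and positive semidefinite, with first entry $D_1-z_1/D_0\ge0$. Continue by induction.

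The amounts taken from $A_j$ for edges $j$ and $j+1$ are $u_j^+$ and $u_{j+1}^-$. Those taken from $A_j'$ are $v_j^+$ and $v_{j+1}^-$. This gives (A.2). ∎

To prove the proposition, observe that
$$U=s_{gk}[\psi_g(p_k)-\psi_g(a)],\qquad V=s_{gk}[\psi_g(b)-\psi_g(p_k)].$$
Set $u_k^+=\beta-r_{gk}$, $u_k^-=r_{gk}-\alpha$, $v_k^-=U/s_{gk}$ and $v_k^+=V/s_{gk}$. The conditions of Proposition 2 for group $g$ become (A.2), with $A=\Delta r_g$, $A'=\Delta\psi_g$ and $z_k=\delta_{gk}/s_{gk}$.

Conversely, any solution of (A.2) can be enlarged to come from knots, since $\psi_g$ is continuous and strictly increasing. The other group can be given zero bias. ∎

### Proof of Proposition 4

Let the state at cutoff $j$ be $\sigma_j=(a_j,\gamma_{0j},\gamma_{1j})$. Starting from $W_0=0$, compute
$$W_j(\sigma_j)=\max_{\sigma_{j-1}}\Big\{W_{j-1}(\sigma_{j-1})+\sum_g\omega_{gj}G_{gj}\Big\}.$$
Then $B_N=W_K$. There are at most $(N+1)^3$ states per cutoff. For $\tau_T$ there are at most $(N+1)^2$, since only group 0 enters.

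Enlarging $[a,b]$ or $[\alpha,\beta]$ cannot reduce $G$, so the prescribed outer knots are optimal. Clearly $B_N\le B$.

Take optimal interior knots. If one lies at fraction $f$ of its interval, move it to a grid fraction
$$f'\in[(1-1/N)f,\ (1-1/N)f+1/N].$$
Both $f$ and $1-f$ retain at least the fraction $1-1/N$ of their values, and $|f'-f|\le1/N$.

Interior share knots lie in $[p_1,p_K]$. Each denominator $s_g(a_j)$ therefore grows by a factor of at most $1+1/(\eta N)$. Hence $U$ and $V$ retain at least the fraction $(1-1/N)(1-1/(\eta N))$ of their values.

Since $T$ is increasing and homogeneous of degree one in $(U,V)$, every $G$ retains at least the fraction
$$(1-1/N)^2\big(1-1/(\eta N)\big)\ge1-(2+1/\eta)/N.\qquad∎$$

### Proof of Proposition 5

*Part 1: Necessity in (a).* Take the endpoints of the intervals to be the values of $e$ and $Y_g$ at the lowest and highest corners of each cell. If $k\prec l$, the highest corner of $k$ is weakly below the lowest corner of $l$. This gives the ordering conditions.

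Apply the construction of Proposition 1, averaging over the distribution of $x$ in the cell. Everything holds except the conclusion $\ell_g\le h_g$. In particular, (A.1) holds and both means lie in $[\alpha_{gk},\beta_{gk}]$.

Apply Part 2 of the proof of Proposition 2 to $y$ when $\delta_{gk}\ge0$, and to $1-y$ otherwise. The attainable range is exactly $[-G^-_{gk},G_{gk}]$.

*Part 2: Sufficiency in (a).* The same calculation supplies at most two types per cell that match the data and the desired biases. It remains to place the types in $[0,1]^m$.

In each coordinate, divide each bin into half-open intervals, one for each type in that bin, with lengths equal to the types' masses. Order them from left to right by decreasing $|k|=\sum_ik_i$. Put the two types of a cell in opposite orders in coordinates 1 and 2.

Distribute each type uniformly on the product of its intervals, which I call its box. All marginals are then uniform.

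Suppose a point in the box of a type from cell $k$ is weakly below a point in the box of a different type, from cell $l$. Then $k\le l$ in every coordinate. The opposite orders rule out $k=l$, so $|k|<|l|$. If $k_i=l_i$ for some $i$, the first box lies to the right of the second in coordinate $i$, a contradiction. Hence $k\prec l$.

Define $e(x)$ as the maximum of $\underline e$ and the shares of all types whose box contains a point weakly below $x$. This function is monotone. Because $b_k\le a_l$ for $k\prec l$, it takes the assigned value on every box.

Define $Y_g$ in the same way, starting from zero, and use binary outcomes outside the boxes. This is the required model. Compactness and scaling $\delta$ toward zero give the stated interval.

*Part 3: Proof of (b).* Every feasible interval is contained in the corresponding interval used to define $G^*$. Thus $B\le B^*$.

Fix a group $g$. Move each endpoint used for $G^*_{gk}$ halfway toward the cell mean. Measure outcomes on their own scale, and shares on the scale $\psi_g$. For $k\prec l$, the upper endpoint for $k$ and the lower endpoint for $l$ now lie on opposite sides of the midpoint of the two means. The new intervals are therefore feasible, with degenerate outcome intervals for the other group.

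This halves $U$, $V$, $\beta-r$ and $r-\alpha$, so each $G$ retains at least one quarter of its value. That proves the claim for $\tau_T$. For $\tau$, choose the group that contributes more to $B^*$. The proof for $G^-$ is identical.

*Part 4: Proof of (c).* The maximum directed cut problem asks for labels $\zeta_v\in\{0,1\}$ on the vertices of a digraph that maximize the number of arcs from label 0 to label 1. It is NP-hard on acyclic digraphs (Lampis, Kaouri and Mitsou 2011).

Take such a digraph without isolated vertices. Number its vertices $1,\dots,n$ so that $i<j$ for each arc $(i,j)$, and give vertex $i$ the interval $I_i=[3i,3i+1]$.

Replace each arc $(i,j)$ by a path of three arcs. Give its two new vertices the intervals $[3i+1,3i+2]$ and $[3i+2,3j]$, in that order. The path can contribute two arcs to a cut if $(\zeta_i,\zeta_j)=(0,1)$, and its best contribution is one otherwise. The maximum cut therefore rises by exactly the original number of arcs.

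Extend the intervals of sources down to $0$ and those of sinks up to $3n+2$. Then divide all endpoints by $3n+2$. For each arc $k$ of the new digraph, the interval of its tail $t(k)$ ends where the interval of its head $h(k)$ begins. Call this common point $z_k$.

Make each arc a cell. Order distinct arcs by $k\prec l$ when a directed path begins with $k$ and ends with $l$. As in Dushnik and Miller (1941), this order can be realized by controls. For each cell $l$, take a linear extension that lists $l$ and its predecessors before all other cells. Use it as a control with one cell per bin. Then $k$ comes before $l$ in every control exactly when $k\prec l$.

Let $y$ be binary, with
$$r_{0k}=r_{1k}=z_k,\qquad\psi_0(p_k)=2+z_k,\qquad\underline e=1/2,\qquad\overline e=2/3.$$
Choose $w_k$ inversely proportional to $s_{0k}|I_{t(k)}||I_{h(k)}|$. These data have polynomial size.

At each vertex $v$, feasible outcome intervals of incoming arcs lie below those of outgoing arcs. They are thus separated by a point at some fraction $f_v$ of $I_v$. The share intervals, on the scale $\psi_0-2$, are likewise separated at a fraction $\nu_v$. Conversely, any such fractions define feasible intervals. So $B$ is a known positive multiple of
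$$\max_{f,\nu}\ \sum_k\min\big\{f_{h(k)}(1-\nu_{t(k)}),\ (1-f_{t(k)})\nu_{h(k)}\big\}.$$

Put $\zeta_v=\sqrt{f_v\nu_v}$. A minimum is at most a geometric mean, and $\sqrt{(1-f_v)(1-\nu_v)}\le1-\zeta_v$. The sum is therefore at most
$$\sum_k\zeta_{h(k)}(1-\zeta_{t(k)}),$$
with equality when $f=\nu$ takes values in $\{0,1\}$. This expression is affine in each $\zeta_v$, so its maximum is attained at binary labels. That maximum is the maximum directed cut. ∎

### Proof of Proposition 6

*Part 1: Proof of (a).* By overlap,
$$G_{gk}\le C\min\{\Delta p_{k-1}\Delta r_{gk},\ \Delta p_k\Delta r_{g,k-1}\}.$$
Each sequence of steps sums to at most one.

If $e$ is Lipschitz, then $\Delta p_j=O(1/K)$ for $1\le j<K$. Use the first term for $k\ge2$ and the second for $k=1$.

If $Y_g$ is Lipschitz, then $\Delta r_{gj}=O(1/K)$ for $1\le j<K$. Use the first term for $k<K$ and the second for $k=K$.

In either case $\sum_kG_{gk}=O(1/K)$. Multiplying by $w_k=1/K$ proves (a).

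*Part 2: Proof of (b).* Put $\phi_g=e'Y_g'/s_g(e)$. The variance of $x$ in a bin is $1/(12K^2)$, so uniformly in $k$,
$$K^2\delta_{gk}=\phi_g(k/K)/12+o(1).$$
This gives the first limit. It also shows that $r_{gk}=\overline Y_{gk}+O(K^{-2})$. Hence, uniformly for $1\le j<K$,
$$K\Delta r_{gj}=Y_g'(j/K)+o(1),\qquad K\Delta p_j=e'(j/K)+o(1).$$

Let $\gamma_{gj}$ and $a_j$ lie at fractions $f_{gj}$ and $\nu_j$ of their intervals. Uniformly over knots and over $2\le k<K$,
$$K^2G_{gk}=\phi_g(k/K)\,m_{gk}+o(1),$$
where
$$m_{gk}=\min\{f_{gk}(1-\nu_{k-1}),\ (1-f_{g,k-1})\nu_k\}.$$
Since $m_{gk}\le f_{gk}$ and $m_{g,k+1}\le1-f_{gk}$, adjacent terms sum to at most one. Pairing adjacent bins and using continuity of $\phi_g$, the interior bins contribute at most $I/2+o(1)$ to $K^2B$.

In the first bin, the most favorable knots have $a_0=\underline e$, $\gamma_{g0}=0$ and $f_{g1}=\nu_1=1$. At these knots, $KG_{g1}$ converges to the first minimum in $\kappa$. Symmetrically, the maximum of $KG_{gK}$ converges to the second minimum, and is attained with $f_{g,K-1}=\nu_{K-1}=0$. Thus
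$$\limsup K^2B\le I/2+\kappa.$$

For the reverse inequality, set all fractions equal to one at odd interior cutoffs and zero at even ones, except that they are zero at cutoff $K-1$. Use the extreme outer knots. Both outer bins attain their maxima. Also $m_{gk}=1$ in every odd interior bin, with at most one exception. This attains $I/2+\kappa+o(1)$.

*Part 3: Proof of (c).* Use two types in each even bin $k<K$, and one type elsewhere. Give group 0 zero bias.

If $e$ need not be monotone, take $[a,b]=[p_k-A,p_k+A]$ for a small fixed $A>0$, and $[\alpha,\beta]=[r_{1,k-1},r_{1,k+1}]$. If $Y_1$ need not be monotone, take $[a,b]=[p_{k-1},p_{k+1}]$ and $[\alpha,\beta]=[0,1]$.

The attainable $\delta_{1k}$ is at least a positive constant times $\min\{\Delta r_{1,k-1},\Delta r_{1k}\}$ in the first case, and times $\min\{\Delta p_{k-1},\Delta p_k\}$ in the second. The sums of these minima over even $k$ have positive limits, because the functions are continuously differentiable and nonconstant. A total bias of order $1/K$ is therefore attainable, and so is zero bias.

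*Part 4: Proof of (d).* Parameterize the knots of both problems by the same fractions. Each of $U$, $V$, $\beta-r$ and $r-\alpha$ changes by at most $C\varepsilon$ between the two problems. In the true problem, each is at most $C$ times an adjacent step. Therefore
$$|\hat G_{gk}-G_{gk}|\le C\varepsilon\,(\Delta p_{k-1}+\Delta p_k+\Delta r_{g,k-1}+\Delta r_{gk})+C\varepsilon^2.$$
Summing with weights $1/K$ gives the claimed bound uniformly over fractions, and hence for the maxima.

*Part 5: Proof of (e).* Apply the explicit bounds of Proposition 5(b), and consider the two diagonal neighbors $k\pm(1,\dots,1)$ of a cell.

- If both exist, the bounds on $G$ and $G^-$ are $O(K^{-2})$.
- If exactly one exists, they are $O(K^{-1})$. Such cells have total mass $O(K^{-1})$.
- If neither exists, they are $O(1)$. One coordinate is then in its lowest bin and another in its highest, so these cells have total mass $O(K^{-2})$.

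Summing proves (e). ∎

### Proof of Proposition 7

Let $a$ and $b$ be the averages of $e$ over the parts of bin $k$ below and above $x^*$. Assumption S gives
$$p_{k-1}\le a\le p_k\le b\le p_{k+1},\qquad ta+(1-t)b=p_k.$$
These conditions are equivalent to $a\in[\underline a,p_k]$. The fraction of group $g$ in this bin that lies below $x^*$ is $\theta=\theta_g(a)$.

Let $\ell$ and $h$ be the group's mean outcomes in the two parts. Assumption M gives
$$r_{g,k-1}\le\ell\le r_{gk}\le h\le r_{g,k+1},\qquad\theta\ell+(1-\theta)h=r_{gk}.$$
Also $\ell\ge\Lambda_g(\theta)$. Hence $\ell\in[\ell_g(\theta),r_{gk}]$, and $\mu_g=Q_g(\theta,\ell)$.

Conversely, take any such $a$ and any such value $\ell$ for each group. Split $F_{gk}$ into two distributions with the required weights and means, by mixing the trimmed split with $(F_{gk},F_{gk})$. Use constant models on the two parts of bin $k$ and on every other bin. The resulting model satisfies M and S and matches the data.

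Finally, $\ell_g(\theta)$ is weakly increasing in $\theta$. It is also at least as large as every $r_{gj}$ with $j<k$. Both $\underline\mu_g$ and $\overline\mu_g$ are therefore weakly increasing in $\theta$. Since $\theta_0$ ranges over $[t,\theta_0(\underline a)]$ and $\theta_1$ over $[\theta_1(\underline a),t]$, the marginal bounds follow. ∎

### Proof of Proposition 8

*Part 1: Proof of (a).* The proof of Proposition 1 does not use overlap. It reduces any explaining model to one with at most two types per bin, with shares $a=a_{k-1}$ and $b=a_k$.

Let $F$ be the pooled distribution of $y$ in bin $k$. Write $P(y)=P(d=1\mid y,k)$ and $p=p_k$. If $a<p<b$, matching the data means
$$dF=t\,dL+(1-t)\,dH,\qquad P\,dF=ta\,dL+(1-t)b\,dH,$$
where $t=(b-p)/(b-a)$. The unique solution is
$$dL=\frac{b-P(y)}{b-p}\,dF,\qquad dH=\frac{P(y)-a}{p-a}\,dF.$$
Both have total mass one. They are nonnegative exactly when (5.1) holds. Moreover,
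$$\int\varphi\,dL=R_k(\varphi)-\frac{C_k(\varphi)}{b-p},\qquad\int\varphi\,dH=R_k(\varphi)+\frac{C_k(\varphi)}{p-a}.\tag{A.3}$$
Monotonicity within the bin is thus equivalent to $C_k(\varphi)\ge0$. Monotonicity between bins is equivalent to (5.2).

If $p\in\{a,b\}$, either the model or condition (5.1) forces $P(y)=p$ almost surely. The bin then has one type, and (A.3) holds with $L=H=F$ and $0/0=0$. This proves necessity and sufficiency.

For the recursion, note that lowering $a_{k-1}$ relaxes (5.2). Given $a_{k-1}$, the values of $a_{k+1}$ allowed by its lower bounds form a closed upper ray or an empty set. By induction, the smallest successive choices lie weakly below every feasible sequence. They therefore exist and satisfy all remaining constraints whenever any feasible sequence exists.

*Part 2: Proof of (b).* Suppose the moments arise from a distribution of the stated kind. Replace $y$ and $d$ by conditionally independent binary variables with the same conditional means given $x$. This preserves $r_k$, $p_k$ and $c_k$.

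Reduce the resulting model to two types per bin, with outcome means $\ell\le h$ and shares $a\le b$. Put
$$u_k^+=h-r_k,\qquad u_k^-=r_k-\ell,\qquad v_k^+=b-p_k,\qquad v_k^-=p_k-a.$$
In a bin with one type, set all four to zero. By (A.3),
$$c_k=u_k^+v_k^-=u_k^-v_k^+\ge0.$$
Monotonicity across bins gives the other inequalities in (A.2), with $A=\Delta r$ and $A'=\Delta p$. The Lemma yields $\mathcal M(\Delta r,\Delta p,c)\succeq0$.

Conversely, suppose the stated conditions hold, and take a solution of (A.2) with $z=c$. In a bin with $c_k=0$, use the constants $r_k$ and $p_k$. In a bin with $c_k>0$, all four quantities $u_k^\pm,v_k^\pm$ are positive. Use two types with
$$(e,Y)=\Big(p_k-v_k^-,\ r_k-\frac{c_k}{v_k^+}\Big)\quad\text{and}\quad(e,Y)=\Big(p_k+v_k^+,\ r_k+\frac{c_k}{v_k^-}\Big).$$
Place the first on the lowest fraction $v_k^+/(v_k^++v_k^-)$ of the bin, and the second on the rest.

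The bin means are then $p_k$ and $r_k$, and the covariance is $c_k$. By (A.2), both functions are weakly increasing and take values in $[0,1]$. Conditionally independent binary variables with these means give the required distribution.

For binary $y$ and $d$, the three moments determine the joint distribution within each bin. No further restriction is therefore testable. ∎
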